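\documentclass{article}
\usepackage[a4paper,hscale=0.8,vscale=0.8]{geometry}
\usepackage{amssymb,amsmath,amscd,amsthm,enumitem}
\setlist[enumerate]{label={\alph*})}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\op}{\operatorname}
\newcommand{\fa}{\mf a}
\newcommand{\fg}{\mf g}
\newcommand{\fk}{\mf k}
\newcommand{\fs}{\mf s}
\newcommand{\ft}{\mf t}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Top}{\mathrm{top}}
\newcommand{\Lie}{\mathrm{Lie}}
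\newcommand{\CE}{\mathrm{CE}}
\newcommand{\CW}{\op{CW}}
\newcommand{\Sym}{\op{Sym}}

\begin{document}
\title{Characteristic morphisms in the topological group cohomology\\ of arbitrary Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The topological group cohomology of a Lie group $G$ with coefficients in $\fa/\Gamma$ is determined by the characteristic morphisms $H^n(G;\Gamma)\to H^n(G;\fa)$. Wockel computed them from the compact dual symmetric space when $G$ is semi-simple and acts trivially. We extend his formula to all finite-dimensional Lie groups and all smooth quasi-complete modules, and we give a criterion for the compact dual to compute all of $H^*(G;\fa)$. We then classify the kernels that occur when either hypothesis is dropped. Nilpotent groups realise every proper graded ideal of finite codimension in the cohomology of the classifying space of a torus. For a connected semi-simple group with finite centre, non-trivial modules realise every proper graded ideal that contains the kernel for trivial coefficients.
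\end{abstract}

\tableofcontents

\section*{Introduction}

Let $G$ be a Lie group that acts smoothly on a quasi-complete locally convex space $\fa$, and let $\Gamma\le\fa$ be a discrete submodule. The topological group cohomology of Segal and Mitchison gives the cohomology of $BG$ for the coefficients $\Gamma$, and the van Est cohomology for the coefficients $\fa$. The two are linked by the \emph{characteristic morphisms}
\[
 \varepsilon^n\colon H^n(G;\Gamma)\to H^n(G;\fa),
\]
and these determine $H^n(G;\fa/\Gamma)$ as an abelian group.

Suppose that $G$ is connected and semi-simple and acts trivially on $\fa$. Let $K$ be a maximal compact subgroup, let $G_u/K$ be the compact dual, let $f\colon G_u/K\to BK$ classify $G_u\to G_u/K$, and let $j$ be the inclusion of $\Gamma$. The main result of Wockel \cite[Theorem 5.1]{Woc} identifies $H^n(G;\fa)$ with $H^n_\Top(G_u/K;\fa)$ and $\varepsilon^n$ with $f^*\circ j_*$. Its proof restricts classes to a cocompact lattice, and a footnote in \cite[Section 5]{Woc} asks for a version with non-trivial coefficients. In this paper we remove the assumptions on the group and on the action. Throughout we write $\fa_0:=\fa^{G_0}$ for the invariants of the identity component. This submodule contains $\Gamma$.

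\medskip

Section \ref{sec:recap} fixes the setting, and Section \ref{sec:forms} expresses $\varepsilon^n$ by invariant differential forms. This takes the place of the lattice. In Section \ref{sec:CW} we deduce an explicit formula.

\begin{introthm}\label{thm:A}
Let $G$ be any Lie group with finitely many components, and let $\fa$ be any module. Then $\varepsilon^n=0$ for odd $n$, and $\varepsilon^{2m}$ is the composite
\[
 H^{2m}_\Top(BK;\Gamma)\xrightarrow{\,j_*\,}H^{2m}_\Top(BK;\fa_0)\cong(\Sym^m\fk^*\otimes\fa_0)^K\xrightarrow{\,\CW\,}H^{2m}_\Lie((\fg,K);\fa),
\]
where $\CW$ inserts the curvature of an invariant connection on $G\to G/K$.
\end{introthm}

In Section \ref{sec:dual} we attach a compact dual to every Lie group. It is a bundle $f\colon Y\to BL\simeq BG$, for a certain subgroup $L\le G$. Its fibre is the compact adjoint group associated with $\fs:=\fg/\op{rad}(\fg)$.

\begin{introthm}\label{thm:B}
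For every Lie group $G$ and every module $\fa$ there are linear maps $\Phi^n\colon H^n_\Top(Y;\fa_0)\to H^n(G;\fa)$ with
\[
 \varepsilon^n=\Phi^n\circ f^*\circ j_* .
\]
All $\Phi^n$ are isomorphisms if the inflation $H^*_\Lie(\fs;\R)\otimes\fa_0\to H^*_\Lie(\fg;\fa)$ is an isomorphism, and for connected $G$ this condition is also necessary. It holds for every semi-simple $G$, with any centre and any number of components, if $\fa$ is finite-dimensional or $G_0$ acts trivially.
\end{introthm}

Sections \ref{sec:kernel} and \ref{sec:coeff} determine what happens outside this range. Let $G$ be connected and $\Gamma\cong\Z$. Then $\varepsilon$ extends linearly to $\mc P_K:=H^*_\Top(BK;\R)$. The kernel of this extension is a proper graded ideal of finite codimension, and we call such ideals \emph{admissible}. For $\Z\le\R$ we denote the kernel by $I_G$.

\begin{introthm}\label{thm:C}
\begin{enumerate}
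\item If $T$ is a torus, then every admissible ideal of $\mc P_T$ equals $I_G$ for a connected nilpotent Lie group $G$ with maximal compact subgroup $T$.
\item Let $S$ be connected and semi-simple with finite centre and maximal compact subgroup $K_S$. Consider the connected groups $G$ with Levi subgroup $S$ whose radical has maximal compact subgroup $T$. Their ideals $I_G$ are exactly the ideals $I\otimes\mc P_{K_S}+\mc P_T\otimes I_S$ with $I\subseteq\mc P_T$ admissible.
\item For such an $S$, the kernels that occur for modules $\Z\cong\Gamma\le\fa$ are exactly the admissible ideals containing $I_S$.
\end{enumerate}
\end{introthm}

The kernel of $f^*$ is defined over $\Q$ for any map $f$ into $BK$, whereas the ideals in Theorem \ref{thm:C} need not be. So no other choice of a dual space would make $\Phi$ injective in general, and Theorem \ref{thm:A} cannot be replaced by a purely topological formula. Part a) also leads to the list of all possible ideals of relations among the real characteristic classes of flat bundles with connected solvable structure group (Corollary \ref{cor:flat}). Section \ref{sec:examples} contains examples.

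\medskip

We close with a comparison to earlier work. For trivial real coefficients, Theorem \ref{thm:A} is essentially classical, see Bott \cite{Bot}, Kamber and Tondeur \cite{KT} and Dupont \cite[Chapter 9]{Dup}. The method of Section \ref{sec:forms} is that of van Est \cite{Est}. Nariman \cite{Nar} has recently described continuous cohomology with trivial real coefficients as the derived sections over $BG$ of a local system of Chevalley--Eilenberg complexes. For diffeomorphism groups he compares this system with a Borel construction. The proof of Theorem \ref{thm:B} follows the same pattern, with a different fibre and with general coefficients. For the continuous cohomology of connected simple groups with infinite centre see \cite{DlC}.

Non-zero characteristic classes for nilpotent and solvable groups go back to Serre, Kamber \cite{Kam} and Goldman \cite{Gol}. Chatterji, Mislin, Pittet and Saloff-Coste \cite{CMPS} describe generators of the ring of characteristic classes of any connected Lie group. Theorem \ref{thm:C} concerns the relations. To our knowledge Theorems \ref{thm:B} and \ref{thm:C} are new. The same applies to the main tool for Theorem \ref{thm:C} a), an embedding theorem for the cohomology of nilpotent Lie algebras in the spirit of Kan and Thurston \cite{KaT}.

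\section{Conventions on topological group cohomology}\label{sec:recap}

Lie groups and manifolds are finite-dimensional and second countable. A \emph{module} is a quasi-complete Hausdorff locally convex space with a smooth linear action. We write $j\colon\Gamma\to\fa_0$ for the inclusion. Both groups are $\pi_0(G)$-modules, so they define local systems on every space over $BG$. The symbol $H^n_\Top$ denotes cohomology with coefficients in these local systems of abstract groups.

For a $G$-manifold $Z$, let $Z_\bullet$ be the simplicial manifold with $Z_p=(G^{p+1}\times Z)/G$. For a point this is $BG_\bullet$. If $A$ is one of $\Gamma$, $\fa$ and $\fa/\Gamma$, then the germs of smooth equivariant maps $G^{p+1}\to A$ form a sheaf $\underline A$ on $BG_\bullet$. We use the model
\[
 H^n(G;A)=H^n(BG_\bullet;\underline A)
\]
from \cite[Section 1]{Bry}. By \cite[Section IV]{WW} and \cite[Theorem 5.1]{HM} it agrees with the models used in \cite{Woc}. It is natural in $G$ and $A$. We have $H^n(G;\Gamma)=H^n_\Top(BG;\Gamma)$, and $H^n(G;\fa)$ is the cohomology of $C^\infty(G^{\bullet+1},\fa)^G$. Since $\op{coker}\varepsilon^n$ is divisible, the long exact coefficient sequence gives
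\begin{equation}\label{eq:split}
 H^n(G;\fa/\Gamma)\cong\op{coker}\varepsilon^n\oplus\ker\varepsilon^{n+1}.
\end{equation}

\begin{definition}
A smooth principal $G$-bundle $E\to B$, with $G$ acting from the left, is \emph{$N$-universal} if $E$ is $N$-connected.
\end{definition}

\begin{remark}\label{rem:universal}
Such bundles exist for each $N$. Indeed, $BG$ is weakly equivalent to a countable CW-complex. Its $(N+1)$-skeleton is homotopy equivalent to an open subset $B$ of a Euclidean space, and we give the induced bundle on $B$ a smooth structure. For $n\le N$ the classifying map of an $N$-universal bundle identifies $H^n_\Top(BG;-)$ with $H^n_\Top(B;-)$.

Suppose that $L\le G$ is closed and $G/L$ is contractible. Then $BL\to BG$ is a weak equivalence. If $P\to B$ is $N$-universal for $L$, then $G\times_LP\to B$ is $N$-universal for $G$, because $G\times_LP$ fibres over $G/L$ with fibre $P$. Here $L$ acts on $G\times P$ by $l(g,p)=(gl^{-1},lp)$.
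\end{remark}

\section{The characteristic morphisms and invariant forms}\label{sec:forms}

In this section $G$ and $\fa$ are arbitrary. For a $G$-manifold $Z$ we let $G$ act on $\Omega(Z;\fa)$ by $g.\omega=g\circ(g^{-1})^*\omega$. The following lemma is due to van Est \cite{Est}. We recall the proof because we need its double complex.

\begin{lemma}\label{lem:vE}
If $Z$ is an $N$-connected proper $G$-manifold, then for $n\le N$ there are isomorphisms
\[
 \eta_Z\colon H^n(G;\fa)\to H^n(\Omega(Z;\fa)^G).
\]
They are natural in $\fa$ and satisfy $\varphi^*\circ\eta_Z=\eta_{Z'}$ for every equivariant map $\varphi\colon Z'\to Z$ of such manifolds.
\end{lemma}

\begin{proof}
Let $D^{p,q}$ be the space of smooth equivariant families $c(g_0,\dots,g_p)\in\Omega^q(Z;\fa)$, with the group differential and the de Rham differential. We have inclusions
\[
 C^\infty(G^{\bullet+1},\fa)^G\longrightarrow\op{Tot}D\longleftarrow\Omega(Z;\fa)^G .
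\]
The column $D^{p,\bullet}$ is the de Rham complex of $Z$ with values in the quasi-complete space $C^\infty(G^p,\fa)$. Its cohomology is $H^q_\Top(Z;C^\infty(G^p,\fa))$, which vanishes for $0<q\le N$. So the left inclusion is an isomorphism in cohomology in degrees $\le N$.

By properness there is a smooth function $\chi\ge0$ on $Z$ such that $\int_G\chi(g^{-1}z)\,dg=1$ for all $z$, where the integrand has compact support locally uniformly in $z$. The operator
\[
 (hc)(g_1,\dots,g_p)=\int_G(g.\chi)\,c(g,g_1,\dots,g_p)\,dg
\]
contracts the augmented rows. So the right inclusion is a quasi-isomorphism. Both inclusions are natural.
\end{proof}

\begin{proposition}\label{prop:forms}
Let $\pi\colon E\to B$ be $N$-universal for $G$, and let $n\le N$. Then $\eta_E\circ\varepsilon^n$ is the composite
\[
 H^n(G;\Gamma)\cong H^n_\Top(B;\Gamma)\xrightarrow{\,j_*\,}H^n_\Top(B;\fa_0)\xrightarrow{\,\pi^*\,}H^n(\Omega(E;\fa)^G),
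\]
where $\pi^*$ pulls back forms with values in the flat bundle $(E\times\fa_0)/G$.
\end{proposition}

\begin{proof}
Let $r\colon E_\bullet\to BG_\bullet$ and $a\colon E_\bullet\to B$ be the projections. On $E_\bullet$ we consider two complexes of degreewise fine sheaves. The first, $\mc R$, is the de Rham complex with values in the flat bundle with fibre $\fa_0$. The second, $\mc F$, consists of the forms along the fibres of $r$ with values in the bundle with fibre $\fa$. The global sections of $\mc F$ form the double complex $D$ above for $Z=E$. Restricting forms to the fibres gives a commutative square
\[
\begin{CD}
 r^{-1}\underline\Gamma @>>> \mc R\\
 @VVV @VVV\\
 r^{-1}\underline\fa @>>> \mc F .
\end{CD}
\]
Let $x\in H^n(G;\Gamma)$. Through the lower left corner, $r^*x$ is mapped to the image of $\varepsilon^n(x)$ in $H^n(\op{Tot}D)$.

The map $[g_0,\dots,g_p,e]\mapsto(g_0^{-1}e,\dots,g_p^{-1}e)$ identifies $E_\bullet$ with the \v Cech nerve of $\pi$. Hence $a$ is an equivalence on realisations, and $r\circ a^{-1}$ is the classifying map. So $r^*x=a^*x_B$, where $x_B\in H^n_\Top(B;\Gamma)$ corresponds to $x$. Let $\beta$ be a closed form representing $j_*x_B$. The image of $a^*x_B$ in the hypercohomology of $\mc R$ is represented by $\pi^*\beta$, placed on $E_0=E$. Its image in $\op{Tot}D$ is $\pi^*\beta\in\Omega^n(E;\fa)^G\subseteq D^{0,n}$. Comparing the two routes proves the claim.
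\end{proof}

\section{The relation to the Chern--Weil homomorphism}\label{sec:CW}

In this section $G$ has finitely many components and $K$ is a maximal compact subgroup. Then $G/K$ is diffeomorphic to a Euclidean space. We use $\eta_{G/K}$ to identify $H^n(G;\fa)$ with $H^n_\Lie((\fg,K);\fa)$.

The groups $H^n_\Top(BK;\fa_0)$ vanish for odd $n$, and the Chern--Weil construction gives isomorphisms
\[
 \widetilde\CW\colon(\Sym^m\fk^*\otimes\fa_0)^K\to H^{2m}_\Top(BK;\fa_0).
\]
This follows from the classical statement for $K_0$ and $\R$ by tensoring with $\fa_0$ and taking invariants of the finite group $\pi_0(K)$. Choose a $K$-equivariant projection $\theta\colon\fg\to\fk$. It defines a left invariant connection on $G\to G/K$ with curvature
\[
 \Theta(x,y)=[\theta x,\theta y]-\theta[x,y].
\]
For $\lambda\in(\Sym^m\fk^*\otimes\fa_0)^K$ we put $\CW(\lambda):=[\lambda(\Theta,\dots,\Theta)]\in H^{2m}_\Lie((\fg,K);\fa)$. The footnote in \cite[Section 5]{Woc} points out that such cochains need not be closed for non-trivial modules. They are closed here because $\lambda$ takes values in $\fa_0$, and no other polynomials are needed. We can now prove Theorem \ref{thm:A}.

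\begin{theorem}\label{thm:CW}
We have $\varepsilon^n=0$ for odd $n$, and $\varepsilon^n=\CW\circ\widetilde\CW{}^{-1}\circ j_*$ for even $n$.
\end{theorem}

\begin{proof}
Let $P\to B$ be $N$-universal for $K$ with $N\ge n$. Put $E=G\times_KP$, with projections $\pi\colon E\to B$ and $q\colon E\to G/K$. The odd case is immediate from Proposition \ref{prop:forms}. In the even case, by Lemma \ref{lem:vE} and Proposition \ref{prop:forms}, we have to show that
\begin{equation}\label{eq:two}
 q^*\CW(\lambda)=\pi^*\widetilde\CW(\lambda)\quad\text{in }H^{2m}(\Omega(E;\fa)^G).
\end{equation}
The principal $K$-bundle $G\times P\to E$ has two $G$-invariant connections. These are the pull-back $\theta_0$ of $\theta$ and the pull-back $\theta_1$ of a connection on $P$. Let $\Theta_t$ be the curvature of $(1-t)\theta_0+t\theta_1$. Define $\fa$-valued forms on $G\times P$ by
\[
 \omega_t=g.\lambda(\Theta_t,\dots,\Theta_t),\qquad
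 \tau=m\int_0^1g.\lambda(\theta_1-\theta_0,\Theta_t,\dots,\Theta_t)\,dt
\]
at the point $(g,p)$. They are horizontal and $G$-invariant. They are also $K$-invariant, because $\lambda$ is $K$-equivariant. So they lie in $\Omega(E;\fa)^G$. The operator $g|_{\fa_0}$ is a locally constant function of $g$. Hence the Bianchi identity and the transgression formula hold as usual, giving $d\omega_t=0$ and $\omega_1-\omega_0=d\tau$. The forms $\omega_0$ and $\omega_1$ represent the two sides of \eqref{eq:two}.
\end{proof}

\section{The compact dual of an arbitrary Lie group}\label{sec:dual}

Let $G$ be arbitrary again. Fix a Cartan decomposition $\fs=\mf l\oplus\mf p$ of $\fs=\fg/\op{rad}(\fg)$, and let $L\le G$ be its stabiliser. The group $G_0$ acts transitively on the Cartan decompositions of $\fs$. So $G/L$ is the symmetric space of $\fs$ and is contractible.

Put $\fs_u=\mf l\oplus i\mf p$ and $U=\op{Aut}(\fs_u)$. This is a compact group with Lie algebra $\fs_u$, and $U=U_0\rtimes F$ for a finite group $F$ of diagram automorphisms. The right $U$-manifold $M:=F\backslash U$ is diffeomorphic to $U_0$. Complexifying the action of $L$ on $\fs$ gives a homomorphism $\rho\colon L\to U$. Its derivative is the projection $x\mapsto\bar x$ from the Lie algebra of $L$ onto $\mf l\subseteq\fs_u$.

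\begin{definition}
The \emph{compact dual} of $G$ is the bundle $f\colon Y:=M\times_LEL\to BL\simeq BG$.
\end{definition}

\begin{theorem}\label{thm:dual}
There are linear maps $\Phi^n\colon H^n_\Top(Y;\fa_0)\to H^n(G;\fa)$, natural in $\fa$, such that
\[
\begin{CD}
 H^n(G;\Gamma) @>{\varepsilon^n}>> H^n(G;\fa)\\
 @V{\cong}VV @AA{\Phi^n}A\\
 H^n_\Top(BL;\Gamma) @>{f^*\circ j_*}>> H^n_\Top(Y;\fa_0)
\end{CD}
\]
commutes. If the inflation
\begin{equation}\label{eq:inf}
 H^*_\Lie(\fs;\R)\otimes\fa_0\to H^*_\Lie(\fg;\fa)
\end{equation}
is an isomorphism, then so are all $\Phi^n$. The converse holds if $G$ is connected.
\end{theorem}

\begin{proof}
We first compare $\fs$ with $\fs_u$. For $\alpha\in\Lambda\fs^*$, let $\alpha_u$ be the restriction to $\fs_u$ of its complex multilinear extension, and set
\[
 \mu(\alpha)=\op{Re}\alpha_u+\op{Im}\alpha_u\in\Lambda\fs_u^* .
\]
The map $\mu$ commutes with the differentials, with the actions of $L$, and with the contractions by elements of $\mf l$. On $\Lambda^a\mf l^*\otimes\Lambda^b\mf p^*$ it is $(-1)^{\lfloor b/2\rfloor}$ times the obvious identification. So it is an isomorphism of complexes with $\mu(1)=1$.

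Let $P\to B$ be $N$-universal for $L$ with $N\ge n$, and put $E=G\times_LP$ and $Y_P=M\times_LP$. The map $Y_P\to Y$ is $(N+1)$-connected. For open $W\subseteq B$ set
\[
 \mc E(W)=\Omega(E|_W;\fa)^G,\qquad\mc Y(W)=\Omega(Y_P|_W;\fa_0),
\]
where the latter forms take values in the flat bundle. For $\mf h\in\{\fs,\fs_u\}$, let $\mc C_{\mf h}(W)$ be the subcomplex of $L$-basic elements in the graded tensor product $\Lambda\mf h^*\otimes\Omega(P|_W;\fa_0)$. It consists of the $\xi$ with
\[
 (l^*\otimes l^*)\xi=l\circ\xi\quad\text{and}\quad(\iota_{\bar x}\otimes1)\xi=(1\otimes\iota_x)\xi
\]
for all $l\in L$ and all $x$ in the Lie algebra of $L$. We obtain morphisms of complexes of sheaves on $B$,
\begin{equation}\label{eq:zigzag}
 \mc Y\xleftarrow{\ \nu\ }\mc C_{\fs_u}\xleftarrow[\cong]{\ \mu\otimes1\ }\mc C_\fs\xrightarrow{\ \kappa\ }\mc E .
\end{equation}
Here $\nu(\alpha\otimes\beta)=\alpha\wedge\beta$ on $M\times P$, where $\alpha$ is viewed as a left invariant form on $U$, which descends to $M$. Similarly $\kappa(\alpha\otimes\beta)=g\circ(\alpha\wedge\beta)$ at $(g,p)\in G\times P$, where $\alpha$ is pulled back to a left invariant form on $G$. The two conditions on $\xi$ say precisely that these forms descend to $Y_P$ and to $E$. The map $\kappa$ commutes with $d$ because $g|_{\fa_0}$ is locally constant.

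Suppose that $W$ is a ball. A section of $P|_W$ identifies
\[
 \mc Y(W)=\Omega(M\times W;\fa_0),\qquad
 \mc C_{\mf h}(W)=\Lambda\mf h^*\otimes\Omega(W;\fa_0),\qquad
 \mc E(W)=\Omega(G\times W;\fa)^G .
\]
By the Poincar\'e Lemma, restriction to a point of $W$ is a quasi-isomorphism in each case. So all cohomology sheaves in \eqref{eq:zigzag} are locally constant. On their stalks $\kappa$ induces \eqref{eq:inf}, and $\nu$ induces $H^*_\Lie(\fs_u;\R)\otimes\fa_0\to H^*_\Top(U_0;\fa_0)$. The latter is an isomorphism because $U_0$ is compact and connected.

All sheaves in \eqref{eq:zigzag} are $C^\infty_B$-modules, so global sections compute hypercohomology. Thus $\nu$ is a quasi-isomorphism on global sections, and we define
\[
 \Phi^n=\eta_E^{-1}\circ\kappa\circ(\mu\otimes1)^{-1}\circ\nu^{-1}.
\]
This does not depend on $P$, as one sees by comparing two choices $P,P'$ with $P\times P'$. Each of the four complexes of global sections contains the de Rham complex of $B$ with values in the flat bundle $\fa_0$, and the maps in \eqref{eq:zigzag} restrict to the identity on it. Hence $\eta_E\circ\Phi^n\circ f^*=\pi^*$, and Proposition \ref{prop:forms} shows that the diagram commutes. If \eqref{eq:inf} is an isomorphism, then $\kappa$ is a quasi-isomorphism and $\Phi^n$ is an isomorphism.

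Finally, let $G$ be connected and suppose that \eqref{eq:inf} is not an isomorphism. Take $N>\dim G$. Then $B$ is simply connected, so the cohomology sheaves $\mc H^q$ of the mapping cone of $\kappa$ are constant. Let $q\le\dim G$ be minimal with $\mc H^q\ne0$. The hypercohomology of the cone in degree $q$ is $H^0(B;\mc H^q)\neq0$. So $\Phi^q$ is not surjective or $\Phi^{q+1}$ is not injective.
\end{proof}

The following corollary completes the proof of Theorem \ref{thm:B}.

\begin{corollary}\label{cor:ss}
Let $\fg$ be semi-simple. If $\fa$ is finite-dimensional or $G_0$ acts trivially, then $\Phi^n$ is an isomorphism that identifies $\varepsilon^n$ with $f^*\circ j_*$.
\end{corollary}

\begin{proof}
If $\fa=\fa_0$, then \eqref{eq:inf} is clearly an isomorphism. A finite-dimensional $\fa$ is the direct sum of $\fa_0$ and of non-trivial simple $\fg$-modules, and the latter have no cohomology by Whitehead's theorem.
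\end{proof}

\begin{remark}
Let $G$ be connected and semi-simple with a compact dual pair $(G_u,K)$, so that $L=K$. The adjoint representation $G_u\to U_0\cong M$ is a $K$-equivariant finite covering of compact connected groups, hence an isomorphism in real cohomology. Therefore the map $G_u/K\simeq G_u\times_KEK\to Y$ over $BK$ is an isomorphism in cohomology with coefficients in any real vector space. So Corollary \ref{cor:ss} contains the theorem of \cite{Woc}. The signs in $\mu$ account for the opposite curvatures of $G/K$ and $G_u/K$.
\end{remark}

\section{Groups with non-trivial radical}\label{sec:kernel}

In this section $G$ is connected and acts trivially. We identify $\mc P_K=H^*_\Top(BK;\R)$ with $(\Sym\fk^*)^K$. By Theorem \ref{thm:CW},
\[
 I_G=\ker\bigl(\CW\colon\mc P_K\to H^*_\Lie((\fg,\fk);\R)\bigr),
\]
and $\ker\varepsilon=j_*^{-1}(I_G\otimes\fa)$ for every trivial module $\fa$. The ideal $I_G$ is admissible because the target of $\CW$ is a non-zero finite-dimensional algebra. We call an ideal \emph{rational} if it is spanned by rational cohomology classes.

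To prescribe $I_G$ we use the following algebraic result.

\begin{proposition}\label{prop:embed}
Let $k$ be a field of characteristic zero. Let $\mc A$ be a finite-dimensional, non-negatively graded, graded commutative $k$-algebra with $\mc A^0=k$ and $\mc A^1=0$. Then there are a finite-dimensional nilpotent Lie algebra $\mf n$ over $k$ and an injective morphism of graded algebras $\mc A\to H^*_\Lie(\mf n;k)$.
\end{proposition}

\begin{proof}
We use homologically graded differential Lie algebras $\mf L$ and their Chevalley--Eilenberg chain coalgebras $C_*(\mf L)=\Sym(s\mf L)$, where $s$ raises degrees by one. We write $H_*(\mf L)$ for the homology of $C_*(\mf L)$, and $H^*(\mf L)$ for the dual algebra. Two standard facts are needed, see \cite[Appendix B]{Qui} or \cite[\S22]{FHT}. First, $C_*$ preserves quasi-isomorphisms, as one sees by filtering by word length. Second, Quillen's construction on the coalgebra dual to $\mc A$ gives a differential Lie algebra $\mf L=\bigoplus_{i\ge1}\mf L_i$, with all $\mf L_i$ finite-dimensional, such that $H^*(\mf L)\cong\mc A$ as algebras.

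\emph{Step 1: an ordinary Lie algebra.} Choose $N$ larger than the top degree of $\mc A$. Let $\mc O=k[x_1,\dots,x_N]$, and let $\Omega$ be its polynomial de Rham algebra, with $\Omega^i$ in homological degree $-i$. Let $\mf M\subseteq\mf L\otimes\Omega$ be the differential subalgebra consisting of all elements of positive degree and the cycles of degree zero. Thus
\[
 \mf M_0\subseteq\bigoplus_{i=1}^N\mf L_i\otimes\Omega^i .
\]
By the Poincar\'e Lemma, $\mf L=\mf L\otimes1\to\mf M$ is a quasi-isomorphism. The abelian Lie algebra $V$ spanned by $\partial_1,\dots,\partial_N$ acts on $\mf M$ by differentiating coefficients. This action commutes with the differential and is trivial on $\mf L$. We get morphisms
\[
 \mf L\times V\xrightarrow{\ \simeq\ }\mf M\rtimes V\longleftarrow\mf h:=\mf M_0\rtimes V,
\]
and $\mf h$ is concentrated in degree zero.

\emph{Step 2: the map $H_n(\mf h)\to H_n(\mf M\rtimes V)$ is surjective for $n<N$.} The quotient $C_*(\mf M\rtimes V)/C_*(\mf h)$ is the total complex of the first quadrant double complex $\Lambda V\otimes Q$, where
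\[
 Q=C_*(\mf M)/C_*(\mf M_0)=\Sym^{\ge1}(s\mf M_{>0})\otimes\Sym(s\mf M_0).
\]
So it suffices to show that $H_p(V;Q_q)=0$ for $p<N$ and all $q$.

In characteristic zero, symmetrisation makes $Q$ a direct summand of the graded $V$-module $s\mf M_{>0}\otimes\Sym(s\mf M)$. Since $\mf M_{>0}$ is a direct sum of copies of $\mc O$, this module has the form $\mc O\otimes W$, where $V$ acts locally nilpotently on $W$. The operator $\Psi=\exp(\sum_ix_i\otimes\partial_i)$ on $\mc O\otimes W$ is therefore well defined and invertible. It satisfies
\[
 (\partial_i\otimes1)\circ\Psi=\Psi\circ(\partial_i\otimes1+1\otimes\partial_i).
\]
Hence $\mc O\otimes W$ is isomorphic to a direct sum of copies of $\mc O$. The chain complex of $V$ with coefficients in $\mc O$ is the polynomial de Rham complex, with $\Lambda^pV\otimes\mc O\cong\Omega^{N-p}$. So $H_p(V;\mc O)=0$ for $p<N$, as required.

\emph{Step 3: a finite-dimensional subalgebra.} For $c\in\mathbb N$, let $\Omega^i_{\le ci}$ be the space of $i$-forms whose coefficients have degree at most $ci$. Then
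\[
 \Bigl(\bigoplus_{i=1}^N\mf L_i\otimes\Omega^i_{\le ci}\Bigr)\rtimes V
\]
is a finite-dimensional Lie algebra. Give $V$ the weight $1$, and give an element of $\mf L_i\otimes\Omega^i$ with homogeneous coefficients of degree $e$ the weight $(c+1)i-e$. This is a grading by positive integers, so the Lie algebra is nilpotent. Its intersections $\mf h_c$ with $\mf h$ increase with $c$ and exhaust $\mf h$.

Homology commutes with increasing unions, and $H_*(\mf M\rtimes V)\cong H_*(\mf L)\otimes\Lambda V$ is finite-dimensional. By Step 2 there is therefore a $c$ such that $H_n(\mf h_c)\to H_n(\mf M\rtimes V)$ is surjective for all $n<N$. Put $\mf n=\mf h_c$. By duality, the composite of algebra morphisms
\[
 \mc A\to\mc A\otimes\Lambda V^*\cong H^*(\mf M\rtimes V)\to H^*_\Lie(\mf n;k)
\]
is injective.
\end{proof}

\begin{theorem}\label{thm:nil}
Let $T$ be a torus and let $I\subseteq\mc P_T$ be admissible. Then $I=I_G$ for a connected nilpotent Lie group $G$ with maximal compact subgroup $T$. If $I$ is rational, then $G$ can be chosen to have a cocompact lattice.
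\end{theorem}

\begin{proof}
Write $T=\ft/\Pi$. Proposition \ref{prop:embed} gives a nilpotent real Lie algebra $\mf n$ and an algebra morphism $\phi\colon\mc P_T=\Sym\ft^*\to H^*_\Lie(\mf n;\R)$ with kernel $I$. Choose a cocycle $\omega\in\Lambda^2\mf n^*\otimes\ft$ with $[\lambda\circ\omega]=\phi(\lambda)$ for all $\lambda\in\ft^*$. Let $\fg=\ft\oplus\mf n$ be the central extension with bracket
\[
 [(s,x),(t,y)]=(-\omega(x,y),[x,y]).
\]
Let $\widetilde G$ be the corresponding simply connected group, and put $G=\widetilde G/\exp\Pi$. The quotient $G/T$ is simply connected and nilpotent, so $T$ is maximal compact in $G$. The relative cochain algebra of $(\fg,\ft)$ is $\Lambda\mf n^*$, and the projection $\fg\to\ft$ has curvature $\omega$. Hence $\CW=\phi$ and $I_G=I$.

If $I$ is rational, we carry out the construction over $\Q$. Then $\fg$ has a rational form containing $\Pi$. By Malcev's theorem \cite[Chapter II]{Rag}, $\widetilde G$ has a cocompact lattice containing $\exp\Pi$, and its image is a cocompact lattice in $G$.
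\end{proof}

Let $I_G^\delta$ be the kernel of $H^*_\Top(BG;\R)\to H^*_\Top(BG^\delta;\R)$, where $G^\delta$ is $G$ with the discrete topology. This is the ideal of relations among the real characteristic classes of flat $G$-bundles.

\begin{corollary}\label{cor:flat}
As $G$ runs through the connected Lie groups with maximal compact subgroup a given torus $T$, the ideals $I^\delta_G$ are exactly the rational admissible ideals of $\mc P_T$. All of them occur for nilpotent groups.
\end{corollary}

\begin{proof}
By naturality of $\varepsilon$, the map defining $I_G^\delta$ is $\CW$ followed by the restriction $H^*(G;\R)\to H^*_\Top(BG^\delta;\R)$. So $I_G\subseteq I_G^\delta$, and $I_G^\delta$ is admissible. It is rational because it is the annihilator of the image of $H_*(BG^\delta;\Q)$. If $G$ has a cocompact lattice $\Delta$, then the restriction $H^*(G;\R)\to H^*(\Delta;\R)$ is injective by averaging over $\Delta\backslash G$, and thus $I_G^\delta=I_G$. Now apply Theorem \ref{thm:nil}.
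\end{proof}

\begin{remark}
If $I_G$ is not rational, then $I_G\ne I_G^\delta$, so $H^*(G;\R)\to H^*_\Top(BG^\delta;\R)$ is not injective. For such groups $\varepsilon$ cannot be recovered from its restrictions to discrete groups, as it is in \cite{Woc}.
\end{remark}

To treat general connected groups we recall two theorems of H.~Cartan \cite[Chapter X]{GHV}. Let $\fs$ be semi-simple and let $\mf h$ be a subalgebra that is reductive in $\fs$.
\begin{itemize}
\item[(C1)] The kernel of $\CW\colon(\Sym\mf h^*)^{\mf h}\to H^*_\Lie((\fs,\mf h);\R)$ is the ideal generated by the restrictions of $(\Sym^{>0}\fs^*)^\fs$.
\item[(C2)] If $(\fs,\mf h)$ is a symmetric pair, then the graded algebra $H^*_\Lie((\fs,\mf h);\R)$ is the tensor product of $\op{im}\CW$ and an exterior algebra.
\end{itemize}
For connected $G$, let $C_G\subseteq\mc P_K$ be the ideal generated by the pull-backs of $(\Sym^{>0}\fs^*)^\fs$ along $\fk\to\fs=\fg/\op{rad}(\fg)$. By (C1) we have $I_G=C_G$ if $G$ is semi-simple.

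\begin{theorem}\label{thm:levi}
Let $G$ be connected, with radical $R$ and Levi subgroup $S$.
\begin{enumerate}
\item We have $C_G\subseteq I_G\subseteq C_G+H^2_\Top(BK;\R)\cdot\mc P_K$.
\item Suppose that $S$ has finite centre, and let $T\le R$ and $K_S\le S$ be maximal compact. Then $\mc P_K\cong\mc P_T\otimes\mc P_{K_S}$ and
\[
 I_G=I_R\otimes\mc P_{K_S}+\mc P_T\otimes I_S .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
a) By naturality of $\varepsilon$, a homomorphism $G'\to G$ pulls $I_G$ back into $I_{G'}$. Applied to the map from $G$ to the adjoint group of $\fs$, this gives $C_G\subseteq I_G$.

Next consider $\widetilde S\to G$, where $\widetilde S$ is the universal cover of $S$. The inclusion $\widetilde S\to\widetilde G$ is a homotopy equivalence. So the induced map on the cohomology of classifying spaces is the restriction of invariant polynomials from $\fk$ to $[\fk,\fk]$. This map is surjective, and its kernel is generated by $(\fk^*)^K=H^2_\Top(BK;\R)$. It sends $I_G$ into $I_{\widetilde S}=C_{\widetilde S}$, which is the image of $C_G$. This gives the second inclusion.

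b) The group $T$ is a torus. By Mostow's theorem \cite{Mos}, a compact group of automorphisms of $\fg$ preserves some Levi subalgebra. After conjugating $S$ we may therefore assume that $T$ normalises $\fs\subseteq\fg$. Then $[\ft,\fs]\subseteq\fs\cap\mf r=0$.

The map $R\rtimes S\to G$ is a finite covering. The subgroup $T\times K_S$ is maximal compact in $R\rtimes S$, since the quotient is contractible. So we may take $\fk=\ft\oplus\mf l$, where $\mf l$ is the Lie algebra of $K_S$.

The relative cochain complex $C=C_\CE((\mf r,\ft),\R)$ consists of finite-dimensional $\fs$-modules, so $C=C^\fs\oplus\fs.C$ as complexes. Moreover, $C_\CE((\fg,\fk),\R)$ is the total complex of $C_\CE((\fs,\mf l),C)$. Hence it contains $C^\fs\otimes C_\CE((\fs,\mf l),\R)$ as a direct summand. We obtain injections
\[
 H^*(C^\fs)\to H^*_\Lie((\mf r,\ft);\R),\qquad
 H^*(C^\fs)\otimes H^*_\Lie((\fs,\mf l);\R)\to H^*_\Lie((\fg,\fk);\R).
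\]
Choose an $\fs$-equivariant projection $\theta'\colon\mf r\to\ft$ and average it over $T$. Let $\theta''\colon\fs\to\mf l$ be the Cartan projection. Since $\theta'$ vanishes on $[\fs,\mf r]$, the curvature of $\theta'\oplus\theta''$ is the sum of the two curvatures, and that of $\theta'$ lies in $C^\fs\otimes\ft$. So $\CW$ for $G$ is the tensor product of the two maps $\mc P_T\to H^*(C^\fs)$ and $\mc P_{K_S}\to H^*_\Lie((\fs,\mf l);\R)$, followed by the second injection. These two maps have the kernels $I_R$ and $I_S$.
\end{proof}

Theorem \ref{thm:nil} gives Theorem \ref{thm:C} a). Theorem \ref{thm:levi} b) shows that the ideals in Theorem \ref{thm:C} b) have the stated form, and all of them are realised by the products of $S$ with the groups from Theorem \ref{thm:nil}. If $S$ has infinite centre, then Theorem \ref{thm:CW} still computes each $I_G$, but we do not list the ideals that occur between the bounds of Theorem \ref{thm:levi} a).

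\section{Non-trivial coefficients}\label{sec:coeff}

Let $G$ be connected, and put $X=G/K$ and $r=\dim X$. For a module $\mf b$ we abbreviate $H^k(\mf b)=H^k(\Omega(X;\mf b)^G)\cong H^k(G;\mf b)$. Then $H^*(\mf b)$ is a right module over $H:=H^*(\R)$. Since $\varepsilon$ factors through $H^*(\fa_0)=\fa_0\otimes H$, the action enters only through the map $\fa_0\otimes H\to H^*(\fa)$. For semi-simple $G$ this map is $\Phi$, by Corollary \ref{cor:ss} applied to $\fa_0$. We first decide when it is injective.

\begin{proposition}
If $G$ is connected and unimodular, then $\fa_0\otimes H\to H^*(\fa)$ is injective if and only if $\fa_0\cap\fg.\fa=0$.
\end{proposition}

\begin{proof}
If $\fa_0\cap\fg.\fa=0$, choose a linear retraction $\fa\to\fa_0$ that vanishes on $\fg.\fa$. It is a morphism of $\fg$-modules and induces a left inverse in $(\fg,\fk)$-cohomology. It need not be continuous for this.

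For the converse let $0\ne\op{vol}\in\Lambda^r(\fg/\fk)^*$. The relative $(r-1)$-cochains are the sums $c=\sum\iota_{x_i}\op{vol}\otimes a_i$ with $\sum x_i\otimes a_i\in(\fg\otimes\fa)^K$. Unimodularity and $\fa^K\cap\fk.\fa=0$ give $dc=\op{vol}\otimes\sum x_i.a_i$. In particular $[\op{vol}]\ne0$ in $H^r$. Now let $0\neq v=\sum x_i.a_i\in\fa_0$. Averaging over $K$ makes $\sum x_i\otimes a_i$ invariant without changing $v$. So $v\otimes[\op{vol}]$ is a non-zero element of the kernel.
\end{proof}

For $0\ne v\in\fa_0$, the kernel of $H\to H^*(\fa)$, $h\mapsto vh$, is a proper graded ideal. There is no further restriction on it.

\begin{theorem}\label{thm:coeff}
Let $G$ be any connected Lie group and let $J\subseteq H^*(G;\R)$ be a proper graded ideal. Then there are a complete module $\fa$ and an invariant vector $v\neq0$ such that $h\mapsto vh$ has kernel $J$.
\end{theorem}

\begin{proof}
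Let $\mf d_q=\Omega_c^{r-q}(X)$ for $0\le q\le r$. With the usual inductive limit topology these are complete smooth modules. Put $\mf z_0=\R$ and $\mf z_q=d\mf d_q\subseteq\mf d_{q-1}$ for $1\le q\le r$, and put $\mf z_{r+1}=0$. Since $X\cong\R^r$, the Poincar\'e Lemma with compact supports gives exact sequences of modules
\begin{equation}\label{eq:syz}
 0\to\mf z_{q+1}\to\mf d_q\to\mf z_q\to0 .
\end{equation}
The last map is $\int_X$ for $q=0$ and $d$ otherwise. The homotopy operators in that lemma are continuous, so these sequences split as sequences of locally convex spaces. Averaging over $K$ shows that they induce long exact sequences in cohomology, and the connecting morphisms $\delta$ are $H$-linear. Set $u_0=1$ and $u_{q+1}=\delta u_q\in H^{q+1}(\mf z_{q+1})$.

\emph{Step 1: we have $H^k(\mf z_q)=u_qH^{k-q}$ for $k<r$.} The relative cochain complex of the regular representation $C_c^\infty(G)$ is isomorphic to $\Omega_c(G/K)$. So its cohomology vanishes below degree $r$ (cf.\ \cite{BW}). The module $\mf d_q=(C_c^\infty(G)\otimes\Lambda^{r-q}(\fg/\fk)^*)^K$ is a direct summand of a finite sum of copies of $C^\infty_c(G)$. Hence $H^k(\mf d_q)=0$ for $k<r$. So $\delta\colon H^{k-1}(\mf z_q)\to H^k(\mf z_{q+1})$ is surjective for $k<r$, and the claim follows by induction on $q$.

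\emph{Step 2: evaluation of $u_n$.} Let $\omega$ be a closed invariant $n$-form on $X$, with $1\le n\le r$. By Stokes' theorem and \eqref{eq:syz}, the formula $\ell_\omega(d\beta)=\int_X\omega\wedge\beta$ defines a continuous invariant functional on $\mf z_n$. We claim that
\[
 (\ell_\omega)_*u_n=\pm[\omega].
\]
By the construction of $\delta$ there are $\tau_q\in\Omega^q(X;\mf d_q)^G$ with $\int_X\tau_0=1$ and $d_1\tau_q=d_2\tau_{q+1}$, such that $u_q=[d_2\tau_q]$ for $q\geq 1$. Here $d_1$ is the differential of $\Omega(X;\mf d_q)$, and $d_2$ is the differential applied to the values. For suitable signs, $\tau=\sum\pm\tau_q$ is a closed invariant $r$-form on $X\times X$. By invariance, its support is proper over the first factor.

Let $p_1,p_2\colon X\times X\to X$ be the projections, and let $p_{1*}$ be integration along the fibres of $p_1$. Then $(\ell_\omega)_*u_n=\pm[p_{1*}(p_2^*\omega\wedge\tau)]$. Lemma \ref{lem:vE}, applied to $p_1$ and $p_2$, shows that $p_2^*\omega-p_1^*\omega$ is the differential of an invariant form. Therefore
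\[
 [p_{1*}(p_2^*\omega\wedge\tau)]=[p_{1*}(p_1^*\omega\wedge\tau)]=\pm[\omega]\quad\text{in }H .
\]

\emph{Step 3: the module.} Choose closed invariant forms $\omega_1,\dots,\omega_s$ of degrees $1\le n_i\le r$ whose classes generate $J$. Take the direct sum of the sequences \eqref{eq:syz} for $q=n_i-1$, and push it out along $\sum\ell_{\omega_i}\colon\bigoplus\mf z_{n_i}\to\R$. This gives an extension
\[
 0\to\R\to\fa\to\bigoplus_i\mf z_{n_i-1}\to0 .
\]
The space $\fa$ is the quotient of $\R\oplus\bigoplus\mf d_{n_i-1}$ by a submodule that is complemented as a locally convex space. So it is a complete smooth module. Let $v$ be the image of $1\in\R$.

The connecting morphism of this extension is $(\ell_{\omega_i})_*\circ\delta$ on the $i$-th summand. By Step 2 it sends $u_{n_i-1}$ to $\pm[\omega_i]$. For $k\le r$, Step 1 in degree $k-1$ shows that its image in $H^k$ is $\sum_i[\omega_i]H^{k-n_i}=J^k$. This image is the kernel of $H^k\to H^k(\fa)$. For $k>r$ we have $H^k=0$.
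\end{proof}

\begin{corollary}
Let $G$ be connected and semi-simple with finite centre. The kernels of the linear extensions $\mc P_K\to H^*(G;\fa)$ of $\varepsilon$, for modules $\Z\cong\Gamma\le\fa$, are exactly the admissible ideals containing $I_G$.
\end{corollary}

\begin{proof}
If $\Gamma=\Z v$, then the extension is $\lambda\mapsto v\CW(\lambda)$ by Theorem \ref{thm:CW}. So its kernel is an admissible ideal containing $I_G$. Conversely, let $I$ be such an ideal and put $J=\CW(I)H$. By (C2) there is an algebra retraction $H\to\op{im}\CW$. Hence $J\cap\op{im}\CW=\CW(I)$, and so $\CW^{-1}(J)=I$. Take $\fa$ and $v$ from Theorem \ref{thm:coeff} and put $\Gamma=\Z v$.
\end{proof}

This is Theorem \ref{thm:C} c).

\section{Examples}\label{sec:examples}

The coefficients in this section are $\Z\le\R$. The action is trivial except in the second example.

\begin{example}[Infinite centre and infinitely many components]
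Let $\Delta$ be a countable group, and let $\Z\to\widehat\Delta\to\Delta$ be a central extension with class $e$. Identifying this $\Z$ with the centre of $\widetilde{\op{SL}}_2(\R)$ gives the semi-simple group
\[
 G=(\widetilde{\op{SL}}_2(\R)\times\widehat\Delta)/\Z .
\]
Here $L=(\R\times\widehat\Delta)/\Z$ and $BL\simeq B\Delta$. The homomorphism $\rho\colon L\to U=\op{SO}_3$ has image $\op{SO}_2$ and kernel $\widehat\Delta$. So $Y\to B\Delta$ is the principal $\op{SO}_3$-bundle induced from a circle bundle with Euler class $\pm e$, and its Pontryagin class is $e^2$. Corollary \ref{cor:ss} and the Gysin sequence give
\[
 \ker\varepsilon^n=\{x\in H^n(\Delta;\Z)\mid j_*x\in e^2\cdot H^{n-4}(\Delta;\R)\}.
\]
In contrast to Theorem \ref{thm:CW}, the morphism $\varepsilon^n$ can be non-zero here for odd $n$.
\end{example}

\begin{example}[$G=\op{GL}_{2q}(\R)$]
Let $G$ act on $\Z\le\R$ by the sign of the determinant. Then $K=\op O_{2q}$, and the equivariant polynomials are the products of the Pfaffian with polynomials in the Pontryagin classes. The latter classes come from invariant polynomials on $\mf{sl}_{2q}(\R)$, so $\CW$ annihilates them. By (C1) the Pfaffian survives, even after restriction to $\op{SL}_{2q}(\R)$. By Theorem \ref{thm:CW}, $\varepsilon^{2q}$ is non-zero on the twisted Euler class, and $\varepsilon^n=0$ for $n\ne2q$.
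\end{example}

\begin{example}[The Jacobi group]
Let $R$ be the Heisenberg group of dimension $2p+1$ with centre $\op U_1$, and let $G=R\rtimes\op{Sp}(\R^{2p})$. Then $K=\op U_1\times\op U_p$ and $\mc P_K=\R[c,C_1,\dots,C_p]$. For $R$, the class $\CW(c)$ is a symplectic form on $\R^{2p}$, so $I_R=(c^{p+1})$. With $C_0=1$, Theorem \ref{thm:levi} gives
\[
 I_G=\Bigl(c^{p+1},\ \sum_{a+b=2k}(-1)^aC_aC_b\ \ (1\le k\le p)\Bigr).
\]
\end{example}

\begin{example}[An irrational kernel]
In the proof of Theorem \ref{thm:nil} take $T=\R^2/\Z^2$, $\mf n=\R^2$ and $\omega=(1,\alpha)\,dx\wedge dy$ with $\alpha$ irrational. This four-dimensional group also occurs in \cite{CMPS}. We find $I_G=(c_2-\alpha c_1,\,c_1^2)$, and \eqref{eq:split} gives
\[
 H^2(G;\op U_1)\cong\R/(\Z+\alpha\Z).
\]
So $\varepsilon^2$ has dense image. In the setting of \cite{Woc} the image of $\varepsilon^n$ for $\Z\le\R$ is always discrete, since it consists of integral classes of a compact manifold.
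\end{example}

\end{document}
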